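\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$QED$\medskip}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\RE}{\ensuremath{{\mathcal R}E}}
\newcommand{\RKK}{\ensuremath{{\mathcal R}KK}}

\begin{document}

\title[Comparing representable $KK$-theory and $E$-theory]
{Comparing representable $KK$-theory and $E$-theory for $C_0(X)$-algebras}
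\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a second countable locally compact Hausdorff space. Park and Trout proved that the natural map $\RKK(X;A,B)\to\RE(X;A,B)$ is bijective when $A$ is $\RKK(X)$-nuclear. We attach to every separable $C_0(X)$-algebra $A$ a separable continuous field $LA$, with a $C_0(X)$-linear lifting property, such that $\RE(X;A,B)\cong\RKK(X;LA,B)$ for all separable $B$. The natural map is bijective for all $B$ exactly when $A$ is $\RKK$-equivalent to an algebra with this lifting property, and for all $A$ exactly when $B$ is $\RKK$-contractible. We also prove that $A$ is $\RKK(X)$-nuclear if and only if it is $\RKK$-equivalent to a continuous field of nuclear $C^*$-algebras. In particular, every separable $K$-nuclear $C^*$-algebra is $KK$-equivalent to a nuclear one. The converse of the Park--Trout theorem is true for nuclear $A$ and false in general.
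\end{abstract}

\maketitle

\section{Introduction}

Fix a second countable locally compact Hausdorff space $X$. A $C_0(X)$-algebra is the algebra of sections of an upper semicontinuous field of $C^*$-algebras over $X$. Separable algebras of this kind carry two bivariant $K$-theories, one built from Fredholm modules and the other from asymptotic morphisms.

The first is the theory $\RKK(X;A,B)$, which Kasparov \cite{Kas} introduced in 1988. It has six-term sequences for extensions with a $C_0(X)$-linear completely positive section. Skandalis \cite{Sk88,Sk91} showed that exactness can fail for general extensions, even when $X$ is a point, and that it holds for $KK(A,-)$ if $A$ is $K$-nuclear. In 1998, Bauval \cite{Bau} carried the latter notion over to $C_0(X)$-algebras under the name of $\RKK(X)$-nuclearity.

The second is the theory $\RE(X;A,B)$ of Park and Trout \cite{PT}, which appeared in 2000. It extends the $E$-theory of Connes and Higson \cite{CH} and is exact for all extensions. Park and Trout constructed a natural map
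$$c:\RKK(X;A,B)\to\RE(X;A,B)$$
and proved that it is bijective if $A$ is $\RKK(X)$-nuclear. This covers continuous fields of nuclear algebras \cite[Theorem 5.4]{DM}. Dadarlat and Meyer \cite{DM} later defined $E$-theory over non-Hausdorff spaces, and Gabe \cite{Ga22} proved the comparison theorem there for $A$ nuclear and continuous and $B$ nuclear; see \cite{Bu} for a recent treatment of these categories. Over a point, it is well known that the lifting property of $A$ is another sufficient condition (see \cite{HT}). For arbitrary $A$, Manuilov and Thomsen \cite{MT04} expressed $E(A,B)$ as a $KK$-group, at the price of replacing $B$ by a nonseparable corona algebra.

In this paper, we remove the hypothesis on $A$ without leaving the separable category. For every separable $C_0(X)$-algebra $A$ we construct a separable continuous $C_0(X)$-algebra $LA$, nuclear if $A$ is, and a natural isomorphism
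$$\RE(X;A,B)\cong\RKK(X;LA,B)$$
for all separable $B$ (Theorem \ref{thm:main}). The algebra $LA$ has the {\it $X$-lifting property}: its $C_0(X)$-linear completely positive contractions into quotients can be lifted. Thus $\RE$-theory is the restriction of $\RKK$-theory to the algebras with this property. We then determine, in each variable, when $c$ itself is an isomorphism.
\begin{itemize}
\item The map $c$ is bijective for all $B$ if and only if $A$ is $\RKK$-equivalent to an algebra with the $X$-lifting property (Theorem \ref{thm:first}).
\item The map $c$ is bijective for all $A$ if and only if $B$ is $\RKK$-equivalent to zero (Theorem \ref{thm:second}).
\end{itemize}
The second statement says that the failure of exactness found by Skandalis affects $\RKK(X;-,B)$ for every nontrivial $B$.

We also identify the algebras to which the theorem of Park and Trout applies. An algebra is $\RKK(X)$-nuclear if and only if it is $\RKK$-equivalent to a continuous field of nuclear $C^*$-algebras (Theorem \ref{thm:nuclear}). The ``if'' part is due to Skandalis and Bauval. We know of no earlier proof of the ``only if'' part, even over a point, where it says that $K$-nuclear algebras are $KK$-equivalent to nuclear ones. For nuclear $A$, it turns out that $\RKK(X)$-nuclearity is necessary as well as sufficient for $c$ to be bijective for all $B$. For general $A$ it is not necessary, whatever the nonempty space $X$. We do not treat group actions or non-Hausdorff spaces.

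Section 2 collects the known results that we use. The algebra $LA$ is constructed in section 3. Section 4 deals with $\RKK(X)$-nuclearity, by means of a telescope construction that is used again in section 5 for the second variable. Section 6 contains examples and an application to fields of Kirchberg algebras.

\section{Review of $\RKK$-theory and $\RE$-theory}

All $C^*$-algebras are separable, apart from multiplier algebras, infinite products and algebras of bounded functions. A {\bf $C_0(X)$-algebra} is a $C^*$-algebra $A$ with a nondegenerate $*$-homomorphism from $C_0(X)$ to the center of $M(A)$. We shorten ``$C_0(X)$-linear'' to ``$X$-linear'' and ``completely positive contractive'' to ``cpc''. A {\bf $C_0(X)$-morphism} is an $X$-linear $*$-homomorphism. The fiber of $A$ at $x$ is $A_x=A/C_0(X\setminus\{x\})A$, and $A$ is {\bf continuous} if $x\mapsto\|a(x)\|$ is continuous for each $a\in A$. We call $A$ {\bf contractible} if $\id_A$ is homotopic to $0$ through $C_0(X)$-morphisms. An extension of $C_0(X)$-algebras is {\bf $X$-semisplit} if it has an $X$-linear cpc section.

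Unlike \cite{PT}, we write $\otimes$ for the {\it minimal} tensor product. If $A$ is a $C_0(X)$-algebra and $C$ is a $C^*$-algebra, then $C_0(X)$ acts on $A\otimes C$ through $A$. We put
$$SA=C_0((0,1),A),\qquad A[0,1]=C([0,1],A),\qquad A^s=SA\otimes\K .$$

The groups $\RKK(X;A,B)$ and $\RE(X;A,B)$ are the morphism sets of categories {\bf RKK} and {\bf RE}, whose objects are the $C_0(X)$-algebras. Products are written as compositions, and $c$ is a functor which fixes objects and respects the classes of $C_0(X)$-morphisms \cite[Section 4]{PT}. Isomorphisms in these categories are called $\RKK$- and $\RE$-equivalences, and zero objects are called $\RKK$- and $\RE$-contractible. Both theories are stable, homotopy invariant and Bott periodic.

An {\bf asymptotic $C_0(X)$-morphism} is an asymptotic morphism $\{\phi_t\}_{t\geq1}:A\to B$ with $\|\phi_t(f\cdot a)-f\cdot\phi_t(a)\|\to0$ for all $f\in C_0(X)$ and $a\in A$. Let $[\![A,B]\!]_X$ be the set of their $C_0(X)$-homotopy classes.

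\begin{thm}\label{thm:RE} {\rm(\cite[Section 3]{PT}, \cite[Section 2]{DM})}
\begin{enumerate}
\item $\RE(X;A,B)=[\![A^s,B^s]\!]_X$. If $\{\alpha_t\}$ and $\{\beta_t\}$ are composable and consist of linear contractions, their product is represented by $\{\beta_{r(t)}\circ\alpha_t\}$ for a suitable continuous function $r$ tending to infinity.
\item {\bf RE} is triangulated by the mapping cone sequences, and countable direct sums are coproducts in it.
\item Every extension $0\to I\to D\to Q\to0$ has six-term exact sequences in both variables. Up to sign, the boundary maps are products with the Connes--Higson asymptotic morphism $SQ\to I$, $f\otimes a\mapsto f(u_t)s(a)$. Here $s$ is a section and $\{u_t\}$ is an approximate unit of $I$ that is quasicentral in $D$.
\end{enumerate}
\end{thm}

To an asymptotic $C_0(X)$-morphism $\phi=\{\phi_t\}:A\to B$ we attach the $C_0(X)$-algebra
$$D_\phi=\{(a,g)\in A\oplus C_b([1,\infty),B):\|g(t)-\phi_t(a)\|\to0\}.$$
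It lies in an extension with contractible kernel,
\begin{equation}\label{eq:D}
0\to C_0([1,\infty),B)\to D_\phi\stackrel{\pi}{\to}A\to0 .
\end{equation}
With $\ev_1(a,g)=g(1)$, we have $[\phi]=[\ev_1]\circ[\pi]^{-1}$ in {\bf RE} (compare \cite[Lemma 4.4]{PT}).

\begin{thm}\label{thm:RKK} {\rm(\cite{Kas,Bau}; see also \cite[Section 3]{MN})}
\begin{enumerate}
\item $\RKK$ has six-term exact sequences in both variables for mapping cone sequences and for $X$-semisplit extensions.
\item Let $\psi:A\to M(B\otimes\K)$ and a self-adjoint contraction $G\in M(B\otimes\K)$ form an odd cycle. Put $p=(1+G)/2$ and $s(a)=p\psi(a)p$. Then
$$D=\{(a,m)\in A\oplus M(B\otimes\K):m-s(a)\in B\otimes\K\}$$
is an $X$-semisplit extension of $A$ by $B\otimes\K$. Up to sign, its boundary maps are products with the class of the cycle.
\item For every $C^*$-algebra $C$, tensoring cycles with $C$ defines a map
$$\tau_C:\RKK(X;A,B)\to\RKK(X;A\otimes C,B\otimes C),$$
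which is natural with respect to $*$-homomorphisms in $C$.
\end{enumerate}
\end{thm}

Following Bauval, $A$ is {\bf $\RKK(X)$-nuclear} if $1_A\in\RKK(X;A,A)$ is represented by a cycle $(\E,\phi,F)$ whose coefficient maps
$$A\to M_n(A),\qquad a\mapsto[\langle\xi_i,\phi(a)\xi_j\rangle]\qquad(\xi_1,\dots,\xi_n\in\E)$$
are $C_0(X)$-nuclear. This means that they can be approximated by $X$-linear completely positive maps factoring through matrix algebras over $C_0(X)$. In particular, they are nuclear in the usual sense. Over a point this is Skandalis's $K$-nuclearity.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item {\rm(\cite{Bau})} Nuclear continuous $C_0(X)$-algebras are $\RKK(X)$-nuclear. The class of $\RKK(X)$-nuclear algebras is closed under $\RKK$-equivalence, and $\RKK(X;A,-)$ is half-exact for each $A$ in this class.
\item {\rm(\cite[Theorem 4.7]{PT})} If $\RKK(X;A,-)$ is half-exact, then $c:\RKK(X;A,B)\to\RE(X;A,B)$ is bijective for all $B$.
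\end{enumerate}
\end{thm}

Lastly, we need the Ozawa--Sato criterion for nuclearity. It is stated with nets in \cite{Sa}; index the net by the pairs $(G,\delta)$ below.

\begin{thm}\label{thm:OS} {\rm(\cite[Theorem 5.1]{Sa})}
Let $N$ be a $C^*$-algebra. Suppose that for every finite subset $G$ of its unit ball and every $\delta>0$ there is a cpc map $M_k\to N$ such that each element of $G$ lies within $\delta$ of the image of the unit ball of $M_k$. Then $N$ is nuclear.
\end{thm}

\section{The lifting property for $C_0(X)$-algebras}

\begin{dfn}
A $C_0(X)$-algebra $A$ has the {\bf $X$-lifting property} if, for every surjective $C_0(X)$-morphism $q:D\to Q$, every $X$-linear cpc map $A\to Q$ lifts to an $X$-linear cpc map $A\to D$.
\end{dfn}

Over a point this is the usual lifting property. It holds for nuclear algebras (Choi and Effros) and for the full group algebra $C^*(\mathbb F_\infty)$ (Kirchberg); see \cite[Theorems C.3 and 13.1.3]{BO}.

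\begin{lem}\label{lem:arveson} {\rm(Compare \cite[Theorem 6]{Ar} and \cite[Section 2]{Ga22})}
Let $q:D\to Q$ be a surjective $C_0(X)$-morphism. Suppose that $\phi:A\to Q$ is a point-norm limit of contractions of the form $q\psi$, with $\psi:A\to D$ $X$-linear and completely positive. Then $\phi$ has an $X$-linear cpc lift.
\end{lem}

\Pf Given such a $\psi$ and a positive contraction $e\in A$, put $y=\psi(e^2)$ and $g(t)=\min(1,t^{-1/2})$. The map $a\mapsto g(y)\psi(eae)g(y)$ is $X$-linear and cpc, and it lifts $a\mapsto q\psi(eae)$. Letting $e$ run through an approximate unit, we may assume that the maps $\psi$ are contractive.

Let $(a_i)$ be dense in $A$. Choose $X$-linear cpc maps $\psi_n$ with $\|q\psi_n(a_i)-\phi(a_i)\|<2^{-n}$ for $i\leq n$. Put $\psi_1'=\psi_1$ and
$$\psi'_{n+1}=u^{1/2}\psi'_n(\cdot)u^{1/2}+(1-u)^{1/2}\psi_{n+1}(\cdot)(1-u)^{1/2},$$
where $u$ belongs to a quasicentral approximate unit of $\ker q$. This map is $X$-linear and cpc, and $q\psi'_{n+1}=q\psi_{n+1}$. For $u$ far enough out, $\|\psi'_{n+1}(a_i)-\psi'_n(a_i)\|<2^{1-n}$ for $i\leq n$. Hence $(\psi_n')$ converges pointwise to the required lift.
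\EPf

\begin{lem}\label{lem:perm}
\begin{enumerate}
\item If a $C^*$-algebra $P$ has the lifting property, then every ideal of $C_0(X)\otimes P$ has the $X$-lifting property.
\item If $A$ has the $X$-lifting property, then so does $A\otimes N$ for every nuclear $C^*$-algebra $N$.
\item An algebra with the $X$-lifting property is continuous.
\end{enumerate}
\end{lem}

\Pf Let $q:D\to Q$ be a surjective $C_0(X)$-morphism.

(i) Let $J$ be an ideal with approximate unit $(e_n)$, and let $\phi:J\to Q$ be $X$-linear and cpc. The cpc map $b\mapsto\phi(e_n(1\otimes b)e_n)$ from $P$ to $Q$ has a cpc lift $\psi_n:P\to D$. Define $\Psi_n:C_0(X)\otimes P\to D$ by $\Psi_n(f\otimes b)=f\cdot\psi_n(b)$. This is $\id\otimes\psi_n$ followed by the multiplication $C_0(X)\otimes D\to D$, so it is $X$-linear and cpc. Since $\phi$ is $X$-linear, $q\Psi_n(a)=\phi(e_nae_n)$. For $a\in J$ this tends to $\phi(a)$, and Lemma \ref{lem:arveson} applies.

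(ii) The formula $\theta\mapsto[\theta(\,\cdot\otimes e_{ij})]$ is a bijection between $X$-linear completely positive maps $A\otimes M_n\to Q$ and $A\to M_n(Q)$, and it is natural in $Q$. So every such $\theta$ has an $X$-linear completely positive lift. Now let $\phi:A\otimes N\to Q$ be $X$-linear and cpc. Choose cpc maps $\alpha_k:N\to M_{n_k}$ and $\beta_k:M_{n_k}\to N$ with $\beta_k\alpha_k\to\id_N$ pointwise. The contractions $\phi\circ(\id\otimes\beta_k)\circ(\id\otimes\alpha_k)$ have $X$-linear completely positive lifts and converge to $\phi$. Use Lemma \ref{lem:arveson} again.

(iii) The multiplication $C_0(X)\otimes A\to A$ has an $X$-linear cpc section $\sigma$. An $X$-linear contraction does not increase norms in any fiber, so $\|a(x)\|=\|\sigma(a)(x)\|$. The right side is continuous in $x$.
\EPf

If $A$ has the $X$-lifting property, then (\ref{eq:D}) is $X$-semisplit. Consequently, {\it every asymptotic $C_0(X)$-morphism defined on $A$ is equivalent to one consisting of $X$-linear cpc maps}. The next proposition extends a familiar fact about $KK$-theory (compare \cite{HT}).

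\begin{prop}\label{prop:LP}
If $A$ has the $X$-lifting property, then $c:\RKK(X;A,B)\to\RE(X;A,B)$ is bijective for all $B$.
\end{prop}

\Pf By Lemma \ref{lem:perm}, $A^s$ has the $X$-lifting property. So for any asymptotic $C_0(X)$-morphism $\phi:A^s\to B'$, the map $\pi:D_\phi\to A^s$ is an $\RKK$-equivalence. Put
$$d(\phi)=[\ev_1]\circ[\pi]^{-1}\in\RKK(X;A^s,B').$$
A $C_0(X)$-morphism $g:B'\to B''$ induces a map $D_\phi\to D_{g\phi}$ over $A^s$, whence $d(g\phi)=g_*d(\phi)$. Applied to the two evaluations $B'[0,1]\to B'$, this shows that $d(\phi)$ depends only on the $C_0(X)$-homotopy class of $\phi$. Taking $B'=B^s$, we obtain maps
$$d:\RE(X;A,B)\to\RKK(X;A^s,B^s)\cong\RKK(X;A,B)$$
that commute with $C_0(X)$-morphisms in the variable $B$. If $\phi$ is the identity, then the constant functions split $\pi$, and so $d(1_A)=1_A$.

Every morphism in {\bf RKK} is a composite of $C_0(X)$-morphisms and inverses of $C_0(X)$-morphisms. Indeed, by \cite[Proposition 4.2]{PT} it is a $C_0(X)$-morphism followed by the class of a split extension $0\to B\otimes\K\to D\to Q\to0$. If $j$ is the inclusion and $s$ the splitting, the latter class is
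$$D\to M_2(D)\xleftarrow{\operatorname{diag}(j,s)}(B\otimes\K)\oplus Q\to B\otimes\K\leftarrow B,$$
and the backward arrows are $\RKK$-equivalences. Therefore $d$ commutes with all $\RKK$-classes. For $z\in\RKK(X;A,B)$ we get
$$d(c(z))=d(z_*1_A)=z_*d(1_A)=z.$$
Thus $\RKK(X;A,-)$ is a natural retract of the half-exact functor $\RE(X;A,-)$. It is therefore half-exact, and Theorem \ref{thm:known}(ii) finishes the proof.
\EPf

We now construct $LA$. The idea of resolving an algebra by a contractible one is that of Cuntz's universal extensions \cite{Cu}. What makes it useful here is that the $X$-lifting property passes to the kernel.

Given $A$, choose a $C^*$-algebra $P$ with the lifting property and a surjective $*$-homomorphism $\rho:P\to A$. If $A$ is nuclear, take $P=A$. Otherwise map $C^*(\mathbb F_\infty)$ onto the unitization of $A$ and let $P$ be the preimage of $A$. This ideal has the lifting property, by Lemma \ref{lem:perm}(i) over a point. Let
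$$q:C_0(X)\otimes P\to A,\qquad q(f\otimes b)=f\cdot\rho(b).$$
This is a surjective $C_0(X)$-morphism. Put
$$J=\{g\in C_0((0,1],C_0(X)\otimes P):q(g(1))=0\},\qquad LA=SJ.$$
The map $\lambda(g)=q\circ g$ gives an extension with contractible kernel,
\begin{equation}\label{eq:lambda}
0\to C_0((0,1],\ker q)\to J\stackrel{\lambda}{\to}SA\to0 .
\end{equation}
Let $\eps_A\in\RKK(X;LA,A)$ be the class of $S\lambda:LA\to S^2A$ followed by the Bott equivalence.

\begin{thm}\label{thm:main}
Let $A$ be any separable $C_0(X)$-algebra.
\begin{enumerate}
\item $LA$ is separable and continuous and has the $X$-lifting property. It is nuclear if $A$ is nuclear.
\item $c(\eps_A)$ is an $\RE$-equivalence.
\item For every separable $C_0(X)$-algebra $B$, the map
$$\RKK(X;LA,B)\to\RE(X;A,B),\qquad z\mapsto c(z)\circ c(\eps_A)^{-1},$$
is an isomorphism, natural in $B$.
\end{enumerate}
\end{thm}

\Pf The algebra $LA$ is an ideal in $C_0(X)\otimes P\otimes C_0((0,1)\times(0,1])$, so (i) follows from Lemma \ref{lem:perm}. The six-term sequences of (\ref{eq:lambda}) in $\RE$-theory give (ii). Statement (iii) follows from (i), (ii) and Proposition \ref{prop:LP}.
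\EPf

\begin{cor}\label{cor:adjoint}
The functor $c$ restricts to an equivalence from the full subcategory of {\bf RKK} on the algebras with the $X$-lifting property onto {\bf RE}. The inverse equivalence $A\mapsto LA$ is a fully faithful left adjoint of $c:{\bf RKK}\to{\bf RE}$.
\end{cor}

\Pf The restriction is fully faithful by Proposition \ref{prop:LP} and essentially surjective by Theorem \ref{thm:main}(ii). The adjunction is Theorem \ref{thm:main}(iii).
\EPf

In particular, $LA$ is independent of the choice of $P$ up to $\RKK$-equivalence.

\begin{thm}\label{thm:first} {\rm(Compare \cite[Theorem 4.7]{PT})}
For a separable $C_0(X)$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $c:\RKK(X;A,B)\to\RE(X;A,B)$ is bijective for all separable $B$;
\item this map is injective for $B=A$ and surjective for $B=LA$;
\item $\eps_A$ is an $\RKK$-equivalence;
\item $A$ is $\RKK$-equivalent to an algebra with the $X$-lifting property.
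\end{enumerate}
\end{thm}

\Pf Clearly (i) implies (ii). Assume (ii), and lift $c(\eps_A)^{-1}$ to $\eta\in\RKK(X;A,LA)$. Then $\eps_A\eta=1_A$ by the injectivity assumption, and $\eta\eps_A=1_{LA}$ by Proposition \ref{prop:LP}. This gives (iii), and (iv) follows by Theorem \ref{thm:main}(i). Finally, condition (i) is invariant under $\RKK$-equivalence, so (iv) implies (i) by Proposition \ref{prop:LP}.
\EPf

\section{$\RKK(X)$-nuclear algebras}

Throughout this section and the next, $\Omega$ denotes a compact subset of the closed unit ball of $A$, and $\Omega^2=\{ab:a,b\in\Omega\}$. A linear map $\theta$ on $A$ is {\bf $(\Omega,\delta)$-multiplicative} if $\|\theta(ab)-\theta(a)\theta(b)\|\leq\delta$ for all $a,b\in\Omega$. We shall use freely that pointwise convergence of linear contractions is uniform on compact sets.

\begin{dfn}
A {\bf deformation} of a $C_0(X)$-algebra $A$ is an $X$-linear cpc map $h=(h_\sigma)_{\sigma\in[0,1]}:A\to A[0,1]$ with $h_0=\id_A$. Let $\F$ be a set of $X$-linear cpc maps $A\to A$. We say that $A$ {\bf deforms into} $\F$ if, for every $\Omega$ and every $\delta>0$, there is an $(\Omega,\delta)$-multiplicative deformation $h$ with $h_1\in\F$.
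\end{dfn}

\begin{lem}\label{lem:deform}
Let $A$ have the $X$-lifting property. Let $\{\theta_t\}:A\to A$ be an asymptotic morphism that consists of $X$-linear cpc maps and is $C_0(X)$-homotopic to $\id_A$. Suppose that $\theta_t$ is $(\Omega,\delta)$-multiplicative for all $t\geq t_0$, and that $\psi:A\to A$ is an $X$-linear cpc map within $\delta$ of $\theta_{t_0}$ on $\Omega\cup\Omega^2$. Then there is an $(\Omega,4\delta)$-multiplicative deformation $h$ with $h_1=\psi$.
\end{lem}

\Pf Note first that a linear contraction is $(\Omega,4\delta)$-multiplicative if, on $\Omega\cup\Omega^2$, it lies within $\delta$ of an $(\Omega,\delta)$-multiplicative linear contraction.

Replace a homotopy from $\id_A$ to $\{\theta_t\}$ by an equivalent asymptotic morphism $\{H_t\}:A\to A[0,1]$ consisting of $X$-linear cpc maps. For large $t_1\geq t_0$, the map $H_{t_1}$ is $(\Omega,\delta)$-multiplicative, and its two ends are within $\delta$ of $\id_A$ and $\theta_{t_1}$ on $\Omega\cup\Omega^2$. Let $h$ be the concatenation of five paths: the line segment from $\id_A$ to $\ev_0H_{t_1}$; the path $H_{t_1}$; the segment from $\ev_1H_{t_1}$ to $\theta_{t_1}$; the path $\theta_t$, with $t$ decreasing from $t_1$ to $t_0$; and the segment from $\theta_{t_0}$ to $\psi$.
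\EPf

The next construction is a telescope for a generalized inductive system in the sense of Blackadar and Kirchberg \cite{BK}. Over a point, part (i) is close to Thomsen's description of $E$-contractible algebras \cite{Th}. The use of Theorem \ref{thm:OS} in part (ii) follows Courtney and Winter \cite{CW}.

\begin{prop}\label{prop:telescope}
Suppose that the $C_0(X)$-algebra $A$ deforms into $\F$.
\begin{enumerate}
\item If $\F=\{0\}$, then $A$ is $\RE$-contractible.
\item If $\F$ consists of nuclear maps, then $A$ is a retract in {\bf RE} of a nuclear $C_0(X)$-algebra.
\end{enumerate}
\end{prop}

\Pf Let $(G_m)_{m\geq1}$ be an increasing sequence of finite sets whose union is dense in the unit ball of $A$. We recursively choose compact sets $\Omega_m$ and $(\Omega_m,2^{-m})$-multiplicative deformations $h^m$ with $h^m_1\in\F$. Write $\phi_{m,n}=h_1^{m-1}\circ\dots\circ h_1^n$ for $m>n$, and $\phi_{n,n}=\id_A$. We take $\Omega_m$ so large that
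$$\phi_{m,n}(G_m)\subset\Omega_m\quad(n\leq m),\qquad h^{m-1}_\sigma(\Omega_{m-1})\subset\Omega_m\quad(0\leq\sigma\leq1).$$
These conditions involve only earlier choices. They imply that the sets $\Omega_m$ increase and have dense union in the unit ball.

Define $X$-linear cpc maps $\Lambda_n:A\to C_b([1,\infty),A)$ by
$$\Lambda_n(a)(r)=a\quad(r\leq n),\qquad \Lambda_n(a)(m+\sigma)=h^m_\sigma(\phi_{m,n}(a))\quad(m\geq n,\ 0\leq\sigma\leq1).$$
Adding up the errors in this composite shows that $\Lambda_n$ is $(\Omega_n,2^{1-n})$-multiplicative. With $I=C_0([1,\infty),A)$, we have
\begin{equation}\label{eq:coherent}
\Lambda_n(a)-\Lambda_m(\phi_{m,n}(a))\in I\qquad(m\geq n),
\end{equation}
because the two functions agree on $[m,\infty)$. So the self-adjoint subspaces $I+\Lambda_n(A)$ increase. Let $T$ be the closure of their union.

We check that $T$ is an algebra. Let $a,b\in G_k$ and $m\geq\max(k,n)$. Then $a'=\phi_{m,n}(a)$ and $b'=\phi_{m,n}(b)$ lie in $\Omega_m$. Modulo $I$, the product $\Lambda_n(a)\Lambda_n(b)$ equals $\Lambda_m(a')\Lambda_m(b')$, which is within $2^{1-m}$ of $\Lambda_m(a'b')$. Letting $m\to\infty$ gives $\Lambda_n(a)\Lambda_n(b)\in T$, and the claim follows by density. Since the maps $\Lambda_n$ are $X$-linear, $T$ is a separable $C_0(X)$-algebra. Put $N=T/I$. As $I$ is contractible, $T$ and $N$ are $\RE$-equivalent.

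For $t=n+\tau$ with $0\leq\tau\leq1$, define $\rho_t:A\to T$ by
$$\rho_t(a)(r)=\begin{cases}
a,&r\leq n,\\
h^n_{(1-\tau)(r-n)}(a),&n\leq r\leq n+1,\\
\Lambda_{n+1}(h^n_{1-\tau}(a))(r),&r\geq n+1.
\end{cases}$$
This gives $\Lambda_n$ for $\tau=0$ and $\Lambda_{n+1}$ for $\tau=1$, and $t\mapsto\rho_t(a)$ is norm continuous. Each $\rho_t$ is $X$-linear, cpc and $(\Omega_n,2^{1-n})$-multiplicative. Hence $\{\rho_t\}$ is an asymptotic $C_0(X)$-morphism. Since $\ev_1\circ\rho_t=\id_A$, the algebra $A$ is a retract in {\bf RE} of $T$, and hence of $N$.

Let $\iota_n:A\to N$ be induced by $\Lambda_n$. By (\ref{eq:coherent}) we have $\iota_n=\iota_{n+1}\circ h^n_1$. If $\F=\{0\}$, then all $\iota_n$ vanish and $N=0$. This proves (i).

For (ii), observe that $\|\iota_n(a)\|=\lim_m\|\phi_{m,n}(a)\|$ and $\iota_n(a)=\iota_m(\phi_{m,n}(a))$. So the images under the maps $\iota_n$ of the unit ball of $A$ increase, and their union is dense in the unit ball of $N$. Any finite subset of the unit ball of $N$ is therefore close to a set $\{\iota_n(a_1),\dots,\iota_n(a_l)\}$ with $\|a_i\|\leq1$. Since $h^n_1$ is nuclear, there are cpc maps $\alpha:A\to M_k$ and $\beta:M_k\to A$ with $\beta\alpha(a_i)$ close to $h^n_1(a_i)$. The cpc map $\iota_{n+1}\beta:M_k\to N$ sends the contraction $\alpha(a_i)$ close to $\iota_n(a_i)$. By Theorem \ref{thm:OS}, $N$ is nuclear.
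\EPf

\begin{lem}\label{lem:retract}
A retract in {\bf RE} of a nuclear $C_0(X)$-algebra is $\RE$-equivalent to a nuclear $C_0(X)$-algebra.
\end{lem}

\Pf Consider the full subcategory of objects that are $\RE$-equivalent to nuclear algebras. It is closed under suspension and countable direct sums. Up to suspension and stabilization, a morphism between nuclear algebras is an asymptotic $C_0(X)$-morphism $\phi:N\to N'$, and this is isomorphic in {\bf RE} to $\ev_1:D_\phi\to N'$. Extensions of nuclear algebras are nuclear, so $D_\phi$ and the mapping cone of $\ev_1$ are nuclear. Our subcategory is thus triangulated and has countable coproducts. Every idempotent splits in such a category \cite[Proposition 1.6.8]{Ne}, and the lemma follows because the splitting of an idempotent is unique up to isomorphism.
\EPf

\begin{lem}\label{lem:nucdef}
If $A$ is $\RKK(X)$-nuclear and has the $X$-lifting property, then $A^s$ deforms into the set of nuclear $X$-linear cpc maps.
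\end{lem}

\Pf Represent $1_A$ by a cycle $(\E,\phi,F)$ with nuclear coefficient maps. We may assume that $F$ is a self-adjoint contraction. Let $\gamma$ be the grading operator. The product of $1_A$ with the Bott element is the invertible odd class represented by
$$\bigl(\E\otimes C_0(\R),\ \phi\otimes1,\ (F+r\gamma)(1+r^2)^{-1/2}\bigr),$$
where $r$ is the coordinate on $\R\cong(0,1)$. The coefficient maps of this cycle are again nuclear. Add the standard Hilbert $SA$-module with the zero representation, and apply Kasparov's stabilization theorem. We obtain an invertible odd cycle $(\psi,G)$ with $\psi:A\to M(A^s)$. For each $b\in A^s$ the map $b^*\psi(\cdot)b$ is nuclear: for a finite-rank operator $b$ it factors through a coefficient map, and such $b$ are dense.

Let $0\to A^s\to D\to A\to0$ and $s=p\psi(\cdot)p$ be as in Theorem \ref{thm:RKK}(ii). The boundary maps of this extension are bijective. Hence $D$ is $\RKK$-contractible, and so $\RE$-contractible. By Theorem \ref{thm:RE}(iii), the Connes--Higson asymptotic morphism $\{\alpha_t\}:SA\to A^s$ is an $\RE$-equivalence. We may take the maps $\alpha_t$ to be $X$-linear and cpc, with $\|\alpha_t(f\otimes a)-f(u_t)s(a)\|\to0$.

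Fix $k\geq2$. For $0<j<k$, let $g_j\geq0$ be such that $g_j^2$ is the piecewise linear function on $[0,1]$ with value $1$ at $j/k$ and $0$ at the other multiples of $1/k$. Define
$$\nu^k_t:SA\to A^s,\qquad\nu_t^k(b)=\sum_{j=1}^{k-1}g_j(u_t)\,s(b(j/k))\,g_j(u_t).$$
These maps are $X$-linear and cpc. They are nuclear, since $g_j(u_t)\in A^s$. By quasicentrality,
$$\limsup_{t\to\infty}\|\nu^k_t(f\otimes a)-\alpha_t(f\otimes a)\|\leq\Bigl\|f-\sum_jf(j/k)g_j^2\Bigr\|_\infty\|a\|,$$
and the right side tends to $0$ as $k\to\infty$.

By Theorem \ref{thm:RE}(i), the asymptotic morphism $\{\alpha_t\otimes\id_\K\}:A^s\to A^s\otimes\K$ has a $C_0(X)$-homotopy inverse $\{\beta_t\}$. We may take it to consist of $X$-linear cpc maps. For a suitable function $r$, the composite $\theta_t=\beta_{r(t)}\circ(\alpha_t\otimes\id_\K)$ is $C_0(X)$-homotopic to the identity of $A^s$. The maps $\theta^k_t=\beta_{r(t)}\circ(\nu_t^k\otimes\id_\K)$ are nuclear, $X$-linear and cpc, and
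$$\lim_{k\to\infty}\limsup_{t\to\infty}\|\theta^k_t(b)-\theta_t(b)\|=0$$
uniformly for $b$ in compact subsets of $A^s$. Given $\Omega$ and $\delta$, choose first $k$ and then $t_0$ large, and apply Lemma \ref{lem:deform} with $\theta^k_{t_0}$ as the endpoint.
\EPf

\begin{thm}\label{thm:nuclear}
For a separable $C_0(X)$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is $\RKK(X)$-nuclear;
\item $A$ is $\RKK$-equivalent to a separable nuclear continuous $C_0(X)$-algebra;
\item $A$ is $\RE$-equivalent to a separable nuclear $C_0(X)$-algebra, and the map $c:\RKK(X;A,B)\to\RE(X;A,B)$ is bijective for all separable $B$.
\end{enumerate}
\end{thm}

\Pf Theorem \ref{thm:known}(i) shows that (ii) implies (i).

Assume (i). By Theorem \ref{thm:known}, $c$ is bijective for all $B$. By Theorem \ref{thm:first}, $A$ is then $\RKK$-equivalent to $LA$, so $LA$ is $\RKK(X)$-nuclear. Lemma \ref{lem:nucdef}, Proposition \ref{prop:telescope}(ii) and Lemma \ref{lem:retract} show that $(LA)^s$ is $\RE$-equivalent to a nuclear algebra. Bott periodicity gives the same for $A$, which proves (iii).

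Assume (iii), with $A$ $\RE$-equivalent to the nuclear algebra $N$. Then $A$ is $\RKK$-equivalent to $LA$ by Theorem \ref{thm:first}, and $LA$ is $\RKK$-equivalent to $LN$ by Corollary \ref{cor:adjoint}. The algebra $LN$ is nuclear and continuous, so (ii) holds.
\EPf

\begin{cor}\label{cor:converse}
Let $A$ be a separable nuclear $C_0(X)$-algebra. The map $c:\RKK(X;A,B)\to\RE(X;A,B)$ is bijective for all separable $B$ if and only if $A$ is $\RKK(X)$-nuclear.
\end{cor}

\begin{cor}
A separable $C^*$-algebra is $K$-nuclear if and only if it is $KK$-equivalent to a separable nuclear $C^*$-algebra.
\end{cor}

\section{The comparison map in the second variable}

We first show that a nontrivial algebra admits no ``infinite diagonal''. For related results over a point, see \cite{CS,BD}.

\begin{lem}\label{lem:diagonal}
Suppose that there is a class $\Delta\in\RE(X;B,B\otimes c_0(\N))$ whose composite with each coordinate projection is $1_B$. Then $B$ is $\RE$-contractible.
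\end{lem}

\Pf The hypothesis is invariant under $\RE$-equivalence, because direct sums are coproducts in {\bf RE}. By Theorem \ref{thm:main} we may therefore assume that $B$, and hence $A=B^s$, has the $X$-lifting property. Represent $\Delta$ by $X$-linear cpc maps $\phi_t=(\phi_t^n)_n:A\to c_0(\N,A)$. Each coordinate $\{\phi^n_t\}$ is $C_0(X)$-homotopic to $\id_A$.

Given $\Omega$ and $\delta$, choose $t_0$ so that $\phi_t$ is $(\Omega,\delta)$-multiplicative for $t\geq t_0$. Since $\phi_{t_0}(\Omega\cup\Omega^2)$ is compact in $c_0(\N,A)$, there is an $n$ with $\|\phi^n_{t_0}(a)\|\leq\delta$ for all $a\in\Omega\cup\Omega^2$. Lemma \ref{lem:deform}, with $\theta_t=\phi_t^n$ and $\psi=0$, shows that $A$ deforms into $\{0\}$. Now apply Proposition \ref{prop:telescope}(i).
\EPf

Our test algebras combine two known devices. One is Kirchberg's use of quasidiagonal extensions of cones \cite{Ki93}. The other is the use of Kazhdan projections to obstruct lifting and exactness, as in \cite{Wa,HLS,Oz,MT07}. Here the construction has to be adapted to $B$, which need not be exact.

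\begin{lem}\label{lem:test}
Let $B$ be a $C_0(X)$-algebra. There are nonzero finite-dimensional Hilbert spaces $H_m$ $(m\in\N)$, separable $C^*$-algebras $C$ and $C'$ with
$$I=\bigoplus_m\B(H_m)\subset C\subset\prod_m\B(H_m),\qquad I'=\bigoplus_n\B(\overline H_n)\subset C'\subset\prod_n\B(\overline H_n),$$
and a projection $p\in C\otimes C'$, such that:
\begin{enumerate}
\item the inclusions $B\otimes I\to B\otimes C$ and $B\otimes I'\to B\otimes C'$ are $\RE$-equivalences;
\item the component of $p$ in $\B(H_m)\otimes\B(\overline H_n)$ has rank one if $m=n\in3\N$, and is zero otherwise.
\end{enumerate}
\end{lem}

\Pf Let $\Gamma=SL_3(\Z)$. This group has infinitely many inequivalent irreducible finite-dimensional unitary representations, coming from its finite quotients. Since $B$ is separable, a diagonal argument yields a sequence $(\pi_m,H_m)$ of pairwise inequivalent ones such that
$$\lim_m\|(\id_B\otimes\pi_m)(z)\|\quad\text{and}\quad\lim_m\|(\id_B\otimes\overline\pi_m)(z)\|$$
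exist for all $z$ in the algebraic tensor product $B\odot\C[\Gamma]$. Let $R$ be the Hausdorff completion of $B\odot\C[\Gamma]$ in the first of these $C^*$-seminorms. It is a $C_0(X)$-algebra through the action on $B$.

Choose $t_m,t'_m\in[0,1]$ as follows. Put $t_m=t'_m=1$ if $m\equiv0$, put $t'_m=0$ if $m\equiv1$, and put $t_m=0$ if $m\equiv2\pmod3$. Choose the remaining terms so that both sequences are dense in $[0,1]$. Let $C$ be generated by $I$ and the elements $(f(t_m)\pi_m(g))_m$, for $f\in C_0(0,1]$ and $g\in\Gamma$. Define $C'$ in the same way from $I'$, $t'_n$ and $\overline\pi_n$.

(i) The algebra $B\otimes C$ embeds in $\prod_mB\otimes\B(H_m)$, and the quotient norm modulo $B\otimes I$ is the limit superior of the norms of the components. Regard $z\in C_0(0,1]\odot B\odot\C[\Gamma]$ as a function on $[0,1]$. The elements $((\id\otimes\pi_m)(z(t_m)))_m$ have dense image in $(B\otimes C)/(B\otimes I)$. The functions $t\mapsto\|(\id\otimes\pi_m)(z(t))\|$ are equicontinuous, so they converge uniformly to $\|z(t)\|_R$. Every point of $[0,1]$ is a cluster point of $(t_m)$, and therefore
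$$\limsup_m\|(\id\otimes\pi_m)(z(t_m))\|=\max_{t\in[0,1]}\|z(t)\|_R .$$
Hence $(B\otimes C)/(B\otimes I)\cong C_0((0,1],R)$ as $C_0(X)$-algebras. This algebra is contractible, so the first inclusion is an $\RE$-equivalence. The second is treated in the same way.

(ii) Let $\Sigma$ be a finite symmetric generating set of $\Gamma$. For a unitary representation $\pi$, put $w(\pi)=|\Sigma|^{-1}\sum_{g\in\Sigma}\pi(g)$. Since $\Gamma$ has property (T) \cite{BHV}, there is a $\kappa\in(0,1)$ such that every $w(\pi)$ has spectrum in $[-1,1-\kappa]\cup\{1\}$. The eigenspace for $1$ consists of the invariant vectors. Consider the self-adjoint element
$$w=\frac1{|\Sigma|}\sum_{g\in\Sigma}(t_m\pi_m(g))_m\otimes(t'_n\overline\pi_n(g))_n\in C\otimes C'.$$
Its $(m,n)$ component is $t_mt'_n\,w(\pi_m\otimes\overline\pi_n)$. For $m\neq n$, Schur's lemma shows that there are no invariant vectors, so this component has spectrum in $[-1,1-\kappa]$. For $m=n\notin3\N$ it is zero. For $m=n\in3\N$ it equals $w(\pi_n\otimes\overline\pi_n)$, for which $1$ is a simple eigenvalue. Thus $1$ is isolated in the spectrum of $w$, and we let $p$ be the corresponding spectral projection.
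\EPf

\begin{thm}\label{thm:second}
Let $B$ be a separable $C_0(X)$-algebra. The map $c:\RKK(X;A,B)\to\RE(X;A,B)$ is surjective for all separable $A$ if and only if $B$ is $\RE$-contractible. Moreover, the following are equivalent:
\begin{enumerate}
\item $c$ is bijective for all separable $A$;
\item $c$ is injective for all separable $A$;
\item $\RKK(X;-,B)$ is half-exact;
\item $B$ is $\RKK$-contractible.
\end{enumerate}
\end{thm}

\Pf If $B$ is $\RE$-contractible, surjectivity is trivial. Conversely, take $C$, $C'$ and $p$ from Lemma \ref{lem:test}, and suppose that $c$ is surjective for $A=B\otimes C$. For a projection $e$, write $j_e$ for the $C_0(X)$-morphism $b\mapsto b\otimes e$ on $B$. Fix rank-one projections $e_n\in\B(H_n)$ and $e'_n\in\B(\overline H_n)$.

There is a class in $\RE(X;B\otimes I,B)$ that restricts to the Morita equivalence on each summand $B\otimes\B(H_n)$. It extends to $B\otimes C$ by Lemma \ref{lem:test}(i), and the extension lifts to a class $z\in\RKK(X;B\otimes C,B)$. Thus $c(z\circ j_{e_n})=1_B$ for all $n$. Put
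$$y=\tau_{C'}(z)\circ j_p\in\RKK(X;B,B\otimes C').$$
Let $n\in3\N$, and let $\rho_n:C'\to\B(\overline H_n)$ be the coordinate map. By Lemma \ref{lem:test}(ii), $p_n=(\id_C\otimes\rho_n)(p)$ is a rank-one projection in $\B(H_n)\otimes\B(\overline H_n)$. It is therefore homotopic to $e_n\otimes e_n'$. The naturality of $\tau$ gives
$$(\id_B\otimes\rho_n)\circ y=\tau_{\B(\overline H_n)}(z)\circ j_{p_n}=\tau_{\B(\overline H_n)}(z)\circ j_{e_n\otimes e'_n}=j_{e'_n}\circ z\circ j_{e_n}.$$
So the $n$th coordinate of $c(y)$ is the class of $j_{e'_n}$. By Lemma \ref{lem:test}(i), $c(y)$ comes from $\RE(X;B,B\otimes I')$. Map $I'$ to $c_0(3\N)\otimes\K$ by discarding the summands with $n\notin3\N$ and embedding the others as corners of $\K$. By stability we obtain a class in $\RE(X;B,B\otimes c_0(3\N))$ all of whose coordinates are $1_B$. Lemma \ref{lem:diagonal} shows that $B$ is $\RE$-contractible.

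We turn to the equivalences. Clearly (iv) implies the other three conditions. If (i) holds, then $B$ is $\RE$-contractible by the first part, and injectivity for $A=B$ gives (iv). It remains to deduce (i) from each of (ii) and (iii). By Theorem \ref{thm:main}, it is enough to show that $S\lambda:LA\to S^2A$ induces a bijection on $\RKK(X;-,B)$ for every $A$.

Assume (ii). The mapping cone of $S\lambda$ and its suspension are $\RE$-contractible, so $\RKK(X;-,B)$ vanishes on both. The mapping cone sequence gives the bijection.

Assume (iii). A half-exact, homotopy invariant, Bott periodic functor has six-term sequences for all extensions. Since $S\lambda$ is a surjection with contractible kernel, we again get a bijection.
\EPf

The following corollary shows that Theorem \ref{thm:main} has no analogue in the second variable. In particular, the nonseparable algebra in \cite{MT04} cannot be replaced by a separable one.

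\begin{cor}
The functor $\RE(X;-,B)$ is naturally isomorphic to $\RKK(X;-,B')$ for some separable $B'$ only if $B$ is $\RE$-contractible.
\end{cor}

\Pf Such an isomorphism makes $\RKK(X;-,B')$ half-exact. Then $B'$ is $\RKK$-contractible, and so $\RE(X;B,B)=0$.
\EPf

\section{Examples and Applications}

We use the restriction functor ${\bf RKK}\to{\bf KK}$, $A\mapsto A_x$, to the fiber at a point $x\in X$ \cite{Kas}.

\subsection{The lifting property without $K$-nuclearity}

Let $\Gamma$ be a cocompact lattice in $Sp(n,1)$ with $n\geq2$, and let $R=C^*_r(\Gamma)$. This algebra is exact, since $\Gamma$ is hyperbolic \cite[Section 5.3]{BO}. Skandalis \cite{Sk88} proved that $K_*(R\otimes_{\max}R)\to K_*(R\otimes R)$ is not bijective. The functors $K_*(-\otimes_{\max}R)$ and $K_*(-\otimes R)$ are half-exact, stable and homotopy invariant, so they factor through $E$-theory. As they agree on nuclear algebras, $R$ is not $E$-equivalent to a nuclear algebra; see also \cite{HG}.

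\begin{prop}
Let $P=LR$, formed over a point. Then $P$ has the lifting property and is not $K$-nuclear. If $X$ is nonempty and $A=C_0(X)\otimes P$, then $c:\RKK(X;A,B)\to\RE(X;A,B)$ is bijective for all $B$, although $A$ is not $\RKK(X)$-nuclear.
\end{prop}

\Pf By Theorem \ref{thm:main}, $P$ has the lifting property and is $E$-equivalent to $R$. Lemma \ref{lem:perm}(i) and Proposition \ref{prop:LP} show that $c$ is bijective. If $A$ were $\RKK(X)$-nuclear, Theorem \ref{thm:nuclear} and restriction to a fiber would make $P$ $KK$-equivalent to a nuclear algebra. Then $R$ would be $E$-equivalent to a nuclear algebra, which it is not. The case of a point shows that $P$ is not $K$-nuclear.
\EPf

\subsection{Closed subsets}

It is known that nuclearity of $A$ does not suffice for exactness in $\RKK$-theory \cite{DM,Ga22}. Theorem \ref{thm:first} makes this precise for the simplest discontinuous fields.

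\begin{prop}
Let $Z\subset X$ be closed. The map $c:\RKK(X;C_0(Z),B)\to\RE(X;C_0(Z),B)$ is bijective for all $B$ if and only if $Z$ is open.
\end{prop}

\Pf Write $A=C_0(Z)$. If $Z$ is open, then $A$ is an ideal of $C_0(X)$, and Lemma \ref{lem:perm}(i) and Proposition \ref{prop:LP} apply. Conversely, suppose that $c$ is bijective for all $B$ and that $x\in Z$ lies in the closure of $X\setminus Z$. By Theorem \ref{thm:first}, $\eps_A$ has an inverse, represented by some cycle $(\E,\phi,F)$ over $LA$. For $a\in A$ and $\xi\in\E$, the element $\langle\phi(a)\xi,\phi(a)\xi\rangle$ of $LA$ vanishes on $X\setminus Z$. It also vanishes at $x$, because $LA$ is continuous. So the fiber of the cycle at $x$ carries the zero representation and has class $0$. But this class is a $KK$-equivalence from $A_x=\C$ to $(LA)_x$, a contradiction.
\EPf

\subsection{Fields of Kirchberg algebras}

In $\RE$-theory, on the other hand, discontinuous fields contribute no new objects.

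\begin{prop}
Let $X$ be compact. Every separable nuclear $C(X)$-algebra $A$ is $\RE$-equivalent to a separable continuous $C(X)$-algebra $A'\cong A'\otimes\mathcal O_\infty\otimes\K$ whose fibers are Kirchberg algebras. The algebra $A'$ is unique up to $C(X)$-isomorphism.
\end{prop}

\Pf The algebra $LA$ is nuclear and continuous. By \cite[Theorem 2.5]{Da}, every such algebra is $\RKK$-equivalent to a separable nuclear continuous field of Kirchberg algebras. Tensor this field with $\mathcal O_\infty\otimes\K$ to get $A'$. Any two choices are nuclear, continuous and $\RE$-equivalent, hence $\RKK$-equivalent by Theorem \ref{thm:known}. Kirchberg's classification theorem (see \cite{Ga24}) states that separable, nuclear, stable, $\mathcal O_\infty$-stable algebras with primitive ideal space $X$ are isomorphic over $X$ once they are $\RKK$-equivalent. This gives uniqueness.
\EPf

\end{document}
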